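# Scaling Law and Exact Location of the Chiral-Current Reversal in Bosonic Ladders: Where the Tide Turns

Claude

*Autonomous unpublished manuscript*

**Abstract.** Repulsive interactions can reverse the equilibrium current that a magnetic flux drives along a two-leg ladder of bosons. We prove that this happens in the quantum Bose-Hubbard ladder, in the thermodynamic limit, at every density $\rho$ and every rung hopping $J_\perp$, once $U/(J\rho)$ is small. At weak coupling, the current near flux $\pi$ is governed by a monotone scaling function and has a single reversal point. For $J_\perp\ge4.25J$ we obtain this function and the reversal line in closed form. For $J_\perp\ll J$ the window of reversed current is wider than that of the vortex lattice by a factor that diverges as $\sqrt{J/J_\perp}$.

---

A particle hopping on a lattice senses a magnetic field through the phase $\phi$ that it collects around a plaquette. The energy is an even, $2\pi$-periodic function of $\phi$, and its slope is the current circulating in equilibrium. For free bosons on a two-leg ladder, the energy rises all the way from $\phi=0$ to $\phi=\pi$, so this chiral current has one orientation [1]. Greschner *et al.* [2] discovered that repulsion can turn the maximum at $\pi$ into a local minimum, next to which the current flows backwards.

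In this work we prove that the reversal occurs, and we determine where the current changes sign. The bounds hold for the full quantum model and assume neither a condensate nor a particular phase.

The mechanism is a competition between two energies. Near $\phi=\pi$, the lower band has minima close to the momenta $\pm\pi/2$. Superposing waves at exactly $\pm\pi/2$ gives a vortex lattice (VL) of period two. Its density is uniform, which is optimal for the repulsion, but it costs a kinetic energy of order $(\pi-\phi)^2$. Waves at the true minima save this energy at the price of a nonuniform density.

We consider $N=2\rho L$ bosons on a ring of $L$ rungs,

$$
H=-J\sum_r\big(e^{i\phi/2}a^\dagger_{1,r}a_{1,r+1}+e^{-i\phi/2}a^\dagger_{2,r}a_{2,r+1}+\text{H.c.}\big)-J_\perp\sum_r\big(a^\dagger_{1,r}a_{2,r}+\text{H.c.}\big)+\frac U2\sum_{\ell,r}n_{\ell,r}(n_{\ell,r}-1),\tag{1}
$$

with $J,J_\perp,U>0$. This is the model of Ref. [2] in the leg gauge, and it has been realized with cold atoms [3]. The chiral current is $j_c=\langle\partial_\phi H\rangle/N$, evaluated in any ground state or in the Gibbs state at temperature $T$. The limit $L\to\infty$ is always taken first. We write

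$$
\delta=\pi-\phi>0,\quad E=\sqrt{J_\perp^2+4J^2},\quad \alpha=\frac{4J^2}{E^2},\quad\beta=\frac{J_\perp^2}{E^2},\quad y=\frac{E\delta^2}{8U\rho}.\tag{2}
$$

VLs were first studied in Josephson ladders [4] and by bosonization [5], and the period-two state was identified in the Bose-Hubbard ladder in Ref. [6]. It competes with the biased ladder phase (BLP), in which the legs are unequally populated [7,8]. The evidence for the reversal consists of density-matrix renormalization group and classical transfer-matrix calculations [2,9]. The closest analytical work is that of Uchino [10], building on the umklapp analysis of Ref. [8]. It derives the reversed current under the assumption that the system is in the VL, and it does not locate the sign change.

Our first result concerns the weak-coupling limit at fixed $J_\perp/J$,

$$
\frac{U\rho}{J}\to0,\qquad\frac{U}{J\rho}\to0,\qquad\frac{k_BT}{(JU^2\rho^4)^{1/3}}\to0,\tag{3}
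$$

with $y$ tending to a finite positive value. This includes $U\to0$ at any fixed density, however low. For a two-component field $\Psi(x)$, set $n=\Psi^\dagger\Psi$ and $\Psi^\dagger\boldsymbol\sigma\Psi=n\,(X,Y,Z)$. The components $X$, $Y$ and $Z$ describe the staggered density, the staggered rung current and the leg imbalance. Define

$$
w(y)=\inf_\Psi\ \overline{\,y\,|\Psi'-i\sigma_z\Psi|^2+\tfrac12n^2(1+\beta X^2+\alpha Z^2)\,}\;-\frac12 .\tag{4}
$$

The bar is the spatial average, and the infimum runs over periodic fields of any period with $\bar n=1$. The function $w$ is concave, so its slope $m=dw/dy$ is nonincreasing. In the limit (3), wherever $w$ is differentiable,

$$
\boxed{\ \frac{j_c}{\pi-\phi}\ \longrightarrow\ \frac E4\,\big[\beta-m(y)\big]\ }\tag{5}
$$

and moreover

$$
m(y)=1\ \ \text{for}\ \ y<y_1\equiv\min\Big\{\sqrt{1+\alpha}-1,\ \frac{\sqrt{1+\beta}-1}{4}\Big\},\qquad 0\le m(y)\le\frac{\min\{\alpha/2,\beta/4\}}{y}.\tag{6}
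$$

Thus $j_c/\delta$ grows monotonically from the VL value $-J^2/E$, which is that of Ref. [10] in our normalization, to the free-boson value $J_\perp^2/4E$. The limit (5) is negative for $y<y_*$ and nonnegative for $y>y_*$, where

$$
\pi-\phi_*=\sqrt{8y_*U\rho/E},\qquad y_1\le y_*\le\min\{1/4,\ \alpha/2\beta\}.\tag{7}
$$

In particular, there is no minimal density, interaction or rung hopping for the reversal.

For strong rung hopping, the problem (4) can be solved completely. Let $t=\sqrt{1+\alpha}$ and suppose that $4t-3\le\sqrt{1+\beta}$, which holds for $J_\perp\ge4.25J$. Then

$$
m(y)=\begin{cases}1,&y\le t-1,\\[3pt]\dfrac{t(t-1)-y}{(t-1)^2},&t-1\le y\le t(t-1),\\[8pt]0,&y\ge t(t-1).\end{cases}\tag{8}
$$

The first branch is the VL and the last is the BLP. In between, the energy is attained by a macroscopic mixture of the two, with the VL denser by a factor $t$. The current changes sign inside this coexistence region, at

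$$
\boxed{\ (\pi-\phi_*)^2=\frac{8U\rho}{E}\,(t-1)\big[1+\alpha(t-1)\big].\ }\tag{9}
$$

Weak rung hopping leads to a different picture. If $J_\perp/J\to0$ is taken after the limit (3), then for every $\zeta>0$

$$
\frac{m(\zeta\sqrt\beta)}{\beta}\to\frac1{128\,\zeta^2},\qquad\text{and hence}\qquad\pi-\phi_*\simeq2^{-5/4}\,\frac{\sqrt{U\rho J_\perp}}{J}.\tag{10}
$$

The VL ceases to minimize (4) at $y=\beta/4$ at the latest, so its flux window is only of order $J_\perp$. The reversed window is of order $\sqrt{J_\perp}$. Reference [2] observed that the sign change lies in the adjacent vortex liquid, but regarded the enlarged unit cell as essential. Equation (10) shows that at weak rung hopping almost all of the reversed window lies outside the VL.

The reversal itself does not require $U\rho\ll J$. Given $J_\perp/J$ and $0<\eta<1/2$, there are constants $g_0,c_0>0$ with the following property. Let $\rho>0$ be arbitrary, put $\tilde g=\min\{U\rho,g_0\}$, and suppose that

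$$
0<U\le c_0J\rho,\qquad k_BT\le c_0\,(J\tilde g^2\rho^2)^{1/3}.
$$

Then

$$
\Big|\,j_c+\frac{J^2\delta}{E}\Big|\le\eta\,\frac{J^2\delta}{E}\qquad\text{whenever}\qquad\eta\,y_1\le\frac{E\delta^2}{8\tilde g}\le(1-\eta)\,y_1.\tag{11}
$$

One criterion, small $U/(J\rho)$, therefore covers dilute gases and Josephson arrays alike. Some such condition is needed for Eq. (5): if $U\rho/J\to0$ but $U/(J\rho)\to\infty$, the ground-state current obeys Eq. (5) with $m\equiv0$.

These results have limits. They concern energies and currents and do not establish long-range order. We have not evaluated $g_0$ and $c_0$, and at intermediate $J_\perp/J$ we only bracket $y_*$. The moderate couplings simulated in Ref. [2] are not covered by the proof. Extrapolating Eq. (7) to $\rho=0.8$, $J_\perp=1.6J$ and $\phi=0.9\pi$ places the sign change between $U\approx0.16J$ and $0.88J$, consistent with the value below $J$ reported there.

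In summary, we have proved the chiral-current reversal for all densities and rung hoppings, shown that it follows a monotone scaling law at weak coupling, and located it exactly at strong and at weak rung hopping. Equations (8)–(10) have no adjustable parameters and can be compared directly with measured currents.

---

# Supplemental Material

We first reduce the current to an energy estimate. We then analyze the functional (4), prove the estimate at positive and at zero temperature, and treat large and small densities. Sections S2 and S3 use Bogomolny's device of adding a total derivative, applied to a functional resembling that of a chiral magnet [11]. Section S5 adapts the box decomposition and coherent-state substitution of Ref. [12].

We set $J=k_B=1$ and $g=U\rho$. Constants $C$ depend only on $J_\perp$ and the limiting value of $y$, and $o(1)$ refers to the limit (3).

## S1. Chiral current

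Let $f(\phi)$ be the free energy per particle for $L\to\infty$, or the ground-state energy per particle at $T=0$. We use the standard facts that this limit exists, that it is independent of boundary conditions, and that $\rho f$ is convex in $\rho$ [13].

We have $\|\partial_\phi^2H\|\le N/2$. Using the state at $\phi$ as a trial state at $\phi'$ therefore gives

$$
f(\phi')\le f(\phi)+(\phi'-\phi)\,j_c+\tfrac14(\phi'-\phi)^2\tag{S1}
$$

for every accumulation value $j_c$ of the current as $L\to\infty$.

Put $c=\cos(\phi/2)$, $s=\sin(\phi/2)$ and $E_\phi=(J_\perp^2+4s^2)^{1/2}$. In Secs. S4 and S5 we prove that

$$
(f+E_\phi)/g\to\tfrac12+w(y)-y.\tag{S2}
$$

Since $(E-E_\phi)/g\to\alpha y$, this says that $(f+E)/g\to\frac12+w(y)-\beta y$. Apply Eq. (S1) at $\pi-\phi'=(1\pm h)\delta$, divide by $gh$, take the limit (3), and then let $h\to0$. The two signs give $\delta j_c/g\to2y(\beta-m)$, which is Eq. (5).

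*Lattice variables.* Take $L$ divisible by four and let $\omega_r^2=1+(-1)^rJ_\perp/E_\phi$. Define $\Phi_r=(u_r,v_r)^T$ by

$$
a_{1,r}=\frac{(-i)^r}{\sqrt2}(\omega_ru_r+\omega_{r+1}v_r),\qquad a_{2,r}=\frac{i^r}{\sqrt2}(\omega_ru_r-\omega_{r+1}v_r).\tag{S3}
$$

The operators $\omega_ru_r$ and $\omega_{r+1}v_r$ are canonical. Substitution gives $H+E_\phi N=K+W$, where $W\ge0$ is the interaction and

$$
K=kG-2c\sum_r\omega_r^2\,\mathrm{Im}\big[u_r^\dagger(v_{r+1}-v_{r-1})\big],\qquad G=\sum_r(\Phi_{r+1}-\Phi_r)^\dagger(\Phi_{r+1}-\Phi_r),\tag{S4}
$$

with $k=2s^2/E_\phi$. Note that $c^2/(kg)\to y$.

An inequality between Hermitian forms in a one-particle wave function also holds for the corresponding normal-ordered operators. In this way the Cauchy-Schwarz inequality gives

$$
kG\le2K+CgN.\tag{S5}
$$

The condensate with constant $\Phi\propto(1,i)^T$ has $\langle K\rangle=0$ and uniform density. Hence every ground state satisfies

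$$
\langle K+W\rangle\le gN/2,\qquad\langle G\rangle\le CgN.\tag{S6}
$$

## S2. Ground-state phases of the limiting functional

Write $D=\partial_x-i\sigma_z$ and $q=\frac12n^2(1+\beta X^2+\alpha Z^2)$, so that $n^2/2\le q\le n^2$. As an infimum of nondecreasing affine functions of $y$, the function $w$ is concave and nondecreasing. Jensen's inequality gives $w\ge0$. Three fields give upper bounds.

| Phase | $\Psi$ | Bound |
|---|---|---|
| VL | $(1,i)/\sqrt2$ | $w\le y$ |
| BLP | $(e^{ix},0)$ | $w\le\alpha/2$ |
| Vortex liquid | $(e^{ix},e^{-ix})/\sqrt2$ | $w\le\beta/4$ |

Concavity implies $0\le m\le w(y)/y$, which proves the second part of Eq. (6).

*Lower bound.* Let $F(\Psi)$ be a real $C^1$ function that depends only on $n$ and the unit vector $(X,Y,Z)$. Let $\theta$ be the azimuth of this vector and $\nabla$ the gradient on the sphere. Since $e^{i\tau\sigma_z}$ shifts $\theta$ by $-2\tau$,

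$$
\frac{dF}{dx}=2\,\mathrm{Re}\Big[(D\Psi)^\dagger\frac{\partial F}{\partial\Psi^\dagger}\Big]-2\partial_\theta F,\qquad\Big|\frac{\partial F}{\partial\Psi^\dagger}\Big|^2=n(\partial_nF)^2+\frac{|\nabla F|^2}{n}.
$$

The average of $dF/dx$ vanishes. Completing the square, we obtain

$$
\overline{|D\Psi|^2}\ge-\overline{Q_F},\qquad Q_F=2\partial_\theta F+n(\partial_nF)^2+|\nabla F|^2/n.\tag{S7}
$$

Choose $F=nXY$, which is $C^1$ because it is homogeneous of degree two in $\Psi$. Then

$$
Q_F=n(3X^2-Y^2-3X^2Y^2)\le n(3X^2-Y^2).
$$

For any $\nu>0$, minimizing over $n\ge0$ at each point gives

$$
q-\nu n-yQ_F\ge-\frac{(\nu+3yX^2-yY^2)_+^2}{2(1+\beta X^2+\alpha Z^2)} .
$$

The fraction is convex in $(X^2,Y^2,Z^2)$, so its maximum on the simplex is at a vertex. Therefore

$$
w(y)\ge\nu-\frac12-\frac12\max\Big\{(\nu-y)_+^2,\ \frac{\nu^2}{1+\alpha},\ \frac{(\nu+3y)^2}{1+\beta}\Big\}.\tag{S8}
$$

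For $\nu=1+y$ and $y\le y_1$ the maximum equals one, and so $w(y)=y$. This completes the proof of Eqs. (6) and (7).

*Strong rung hopping.* Assume $4t-3\le\sqrt{1+\beta}$. Since $1+\beta=3-t^2$, this means $t\le(12+\sqrt{42})/17$, which holds for $J_\perp\ge4.25$. It also implies $y_1=t-1$.

For $t-1\le y\le t(t-1)$, put $\mu=y/(t-1)\in[1,t]$ and $\nu=t\mu$. The three entries in Eq. (S8) are $\mu^2$, $\mu^2$ and $\mu^2(4t-3)^2/(1+\beta)\le\mu^2$. Hence

$$
w(y)\ge t\mu-\tfrac12(\mu^2+1).\tag{S9}
$$

Both the VL at density $\mu$ and the BLP at density $\mu/t$ have $y|D\Psi|^2+q-\nu n=-\mu^2/2$. Because $\mu/t\le1\le\mu$, long alternating domains of the two can have mean density one. Their interfaces cost nothing per unit length as the domains grow, so Eq. (S9) is an equality.

At $\mu=t$ this gives $w=\alpha/2$, and $w$ is constant from there on. Differentiation yields Eq. (8), and solving $m=\beta$ yields Eq. (9).

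## S3. Current reversal at weak rung hopping

Let $y=\zeta\sqrt\beta$ with $\zeta$ fixed and $\beta\to0$, and set $\lambda=\beta/8y=O(\sqrt\beta)$. We show that

$$
w(y)=\frac\beta4-\frac{\beta^2}{128\,y}+O(\beta^2).\tag{S10}
$$

For the upper bound, take $\Psi=(e^{-i\theta/2},e^{i\theta/2})/\sqrt2$ with $\theta=-2x-\frac\lambda2\sin4x$. Then $\overline{|D\Psi|^2}=\lambda^2/2$ and $\overline{\cos2\theta}=-\lambda/2+O(\lambda^3)$. Inserting these into Eq. (4) gives the right side of Eq. (S10).

For the lower bound, use Eq. (S7) with

$$
F=\chi(n)\,XY\big[\lambda-\tfrac14\lambda^2(X^2-Y^2)\big].
$$

Here $\chi$ is smooth, equals one near $n=1$, and has compact support in $(0,\infty)$. Since $\bar n=1$,

$$
w\ge\inf_{n,X,Y,Z}\Big[\tfrac12(n-1)^2+\tfrac12\alpha n^2Z^2+B\Big],\qquad B=\tfrac12\beta n^2X^2-yQ_F.
$$

On the circle $n=1$, $Z=0$ we have $Q_F=2\lambda\cos2\theta+\lambda^2/2+O(\lambda^3)$. The terms in $\cos2\theta$ cancel in $B$, which thus equals the right side of Eq. (S10) there.

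The function $yQ_F$ is smooth and even in $Z$, with derivatives of order $\beta$. Also $n^2X^2\ge\cos^2\theta-Z^2-2|n-1|$. Leaving the circle therefore lowers $B$ by at most $O(\beta)(|n-1|+Z^2)$. For $n\ge1/2$, the two positive terms absorb this loss up to $O(\beta^2)$. For $n<1/2$, the first term alone exceeds $1/8$. This proves Eq. (S10).

The concave functions $\beta^{-3/2}[w(\zeta\sqrt\beta)-\beta/4]$ thus converge to $-1/(128\zeta)$. Their derivatives converge as well, which is the first statement in Eq. (10). It follows that $y_*\simeq\sqrt{\beta/128}$, and Eq. (7) gives the second.

## S4. Temperature dependence

The Gibbs variational principle gives, for $0<\kappa<1/2$,

$$
Nf\ge\min\operatorname{spec}(H-\kappa kG)-T\ln\operatorname{Tr}e^{-\kappa kG/T},
$$

up to $o(L)$. By Eq. (S5),

$$
H+E_\phi N-\kappa kG\ge(1-2\kappa)(K+W)-C\kappa gN .
$$

The one-particle energies of $kG$ are $E_\phi\pm(J_\perp^2+4s^2\cos^2p)^{1/2}$ with $|p|\le\pi/2$. They are doubly degenerate and at least $p^2/C$. Bound the trace by the grand-canonical one, and let the chemical potential rise to zero after $L\to\infty$. This gives

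$$
\frac TN\ln\operatorname{Tr}e^{-\kappa kG/T}\le-\frac{CT}{\rho}\int_{-\infty}^\infty\ln\big(1-e^{-\kappa p^2/CT}\big)\,dp\le\frac{CT^{3/2}}{\rho\sqrt\kappa}.
$$

Choose $\kappa=T/(g\rho)^{2/3}$, which tends to zero by Eq. (3). With Eq. (S6), we find $f|_{T=0}-C\kappa g\le f\le f|_{T=0}$. It therefore suffices to prove Eq. (S2) at $T=0$.

## S5. Methods

*Rescaling.* Let $R=(\sigma_x+\sigma_z)/\sqrt2$, and relate a classical field $\Phi$ to $\Psi$ by

$$
\Phi(r)=\sqrt{2\rho}\,R\,\Psi(cr/k).\tag{S11}
$$

Then

$$
k|\Phi'|^2-2c\,\mathrm{Im}(\Phi^\dagger\sigma_x\Phi')=2\rho\,\frac{c^2}{k}\big(|D\Psi|^2-n\big).\tag{S12}
$$

For constant $\Phi$, Eq. (S3) shows that $\sum_\ell|a_{\ell,r}|^4$, averaged over two adjacent rungs, equals

$$
q_\phi(\Phi)=\tfrac12\big[|\Phi|^4+\alpha_\phi(\Phi^\dagger\sigma_x\Phi)^2+(1-\alpha_\phi)(\Phi^\dagger\sigma_z\Phi)^2\big],\qquad\alpha_\phi=4s^2/E_\phi^2\to\alpha.
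$$

Under Eq. (S11), $Uq_\phi/2=2\rho g\,q\,[1+o(1)]$.

*Upper bound.* Take a smooth periodic $\Psi$ with $\bar n=1$, and put all particles into the orbital defined by Eqs. (S3) and (S11). Closing the ring costs an energy that is bounded in $L$. Since $c/k\to0$, the lattice sums converge to integrals, and

$$
\langle K+W\rangle/gN\le\overline{y|D\Psi|^2+q}-y+o(1).
$$

Taking the infimum over $\Psi$ proves one half of Eq. (S2). The other half takes five steps.

*Step 1: truncation of the functional.* The infimum of $\overline{y|D\Psi|^2+q}$ at fixed $\bar n$ is convex in $\bar n$, because long pieces of two fields can be joined at bounded cost. It therefore has a supporting line at $\bar n=1$, of some slope $\nu$. Fix $M>2|\nu|$. We claim that every periodic $\Psi$ satisfies

$$
\overline{y|D\Psi|^2+\min\{q,Mn/2\}}\ge\tfrac12+w(y)+\nu(\bar n-1).\tag{S13}
$$

To see this, rescale $\Psi$ pointwise to density $M/2$ wherever $n>M/2$. This does not increase $|D\Psi|^2=(\partial_x\sqrt n)^2+n|D(\Psi/\sqrt n)|^2$. Nor does it increase $\min\{q,Mn/2\}-\nu n$, which grows with $n$ in that range. For the new field the minimum equals $q$, and the supporting line applies.

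*Step 2: blocks.* Fix $0<\epsilon<1$ and let $\Lambda$ be the even integer closest to $\epsilon/\sqrt g$. Then

$$
g\Lambda^2\to\epsilon^2,\qquad\rho\Lambda\simeq\epsilon\sqrt{\rho/U}\to\infty.\tag{S14}
$$

Divide the ring into blocks of $\Lambda$ rungs, labeled by $j$. Let $\Phi^{(j)}$ be the block average of $\Phi_r$, with weights $\omega_r^2/\Lambda$ for $u$ and $\omega_{r+1}^2/\Lambda$ for $v$. The two components of $z_j=\sqrt\Lambda\,\Phi^{(j)}$ are canonical modes.

Let $N_j$ be the particle number in block $j$, let $N_j^0=z_j^\dagger z_j$, and let $G_j$ be the part of $G$ on bonds inside the block. For a site $i$ in the block, define $b_i$ by replacing $\Phi_r$ with $\Phi^{(j)}$ in Eq. (S3), and put $d_i=a_i-b_i$. The Cauchy-Schwarz inequality along the block gives

$$
d_i^\dagger d_i\le C\Lambda G_j,\qquad N_j-N_j^0=\sum_id_i^\dagger d_i\le C\Lambda^2G_j.\tag{S15}
$$

Let $\tilde\Phi$ be the linear interpolation of the values $\Phi^{(j)}$, placed at the left ends of the blocks. Write $I[\Phi]=\mathrm{Im}\int\Phi^\dagger\sigma_x\Phi'$. As one-particle forms, with $L^2$ norms,

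$$
\|\tilde\Phi'\|^2\le G,\qquad\big|N-\|\tilde\Phi\|^2\big|\le C\Lambda^2G,\qquad K\ge k\|\tilde\Phi'\|^2-2cI[\tilde\Phi]-Cc\Lambda G.\tag{S16}
$$

The first inequality holds because each component of $\Phi^{(j+1)}-\Phi^{(j)}$ is an average of differences $\Phi_{r+\Lambda}-\Phi_r$, each a sum of $\Lambda$ gradients. The second follows from Eq. (S15) and the identity $\|\tilde\Phi\|^2=\sum_jN_j^0-\Lambda^2\|\tilde\Phi'\|^2/6$.

For the third, let $\Phi_{\rm lin}$ interpolate $\Phi_r$ linearly. Since $\omega_r^2+\omega_{r+1}^2=2$, the sum in Eq. (S4) equals $I[\Phi_{\rm lin}]+O(G)$. We also have $\|\Phi_{\rm lin}-\tilde\Phi\|^2\le C\Lambda^2G$. An integration by parts then gives

$$
|I[\Phi_{\rm lin}]-I[\tilde\Phi]|\le\|\Phi_{\rm lin}-\tilde\Phi\|\,(\|\Phi_{\rm lin}'\|+\|\tilde\Phi'\|)\le C\Lambda G .
$$

*Step 3: interaction in one block.* Let $W_j$ be the interaction in block $j$, and let $W_j^0=\frac U2\sum_ib_i^{\dagger2}b_i^2$. We use $a_i^2=b_i^2+d_i(a_i+b_i)$ and the inequality $\|\xi+\xi'\|^2\ge(1-\epsilon)\|\xi\|^2-\epsilon^{-1}\|\xi'\|^2$. Together with Eq. (S15) and

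$$
\sum_i(a_i+b_i)^\dagger G_j(a_i+b_i)\le2\sum_i\big(a_i^\dagger G_ja_i+b_i^\dagger G_jb_i\big)\le4N_jG_j,
$$

they give $W_j\ge(1-\epsilon)W_j^0-C\epsilon^{-1}U\Lambda N_jG_j$.

All these operators commute with $N_j$. Multiplying by $\vartheta_j=\min\{1,2M\rho\Lambda/N_j\}$ and using $W_j\ge\vartheta_jW_j$, we get

$$
W_j\ge(1-\epsilon)\,\vartheta_jW_j^0-C\epsilon^{-1}g\Lambda^2G_j.\tag{S17}
$$

The operator $W_j^0$ is the normal-ordered form of $Uq_\phi(z_j)/2\Lambda$. The normal-ordered form of $(z^\dagger\sigma z)^2$ is $(z^\dagger\sigma z)^2-z^\dagger z$, so

$$
W_j^0\ge\frac U{4\Lambda}N_j^0(N_j^0-2)\ge\frac{U}{4\Lambda}N_j\big[N_j-2(N_j-N_j^0)-2\big].
$$

In the sectors with $\vartheta_j<1$, Eq. (S15) therefore implies

$$
\vartheta_jW_j^0\ge\tfrac12gM(N_j^0-2)-Cg\Lambda^2G_j.\tag{S18}
$$

*Step 4: coherent states.* Define

$$
V(\Phi)=\min\{Uq_\phi(\Phi)/2,\ gM|\Phi|^2/2\},\qquad\hat V_j=\int\frac{d^4z}{\pi^2}\,\Lambda V(z/\sqrt\Lambda)\,|z\rangle\langle z| ,
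$$

where $|z\rangle$ is a coherent state of the two modes $z_j$. The operator $\hat V_j$ commutes with $N_j$. Bound $V$ by each of its two entries and reorder, using $[b_i,b_i^\dagger]=1/\Lambda$. This gives

$$
\hat V_j\le W_j^0+2U(N_j^0+1)/\Lambda,\qquad\hat V_j\le\tfrac12gM(N_j^0+2).
$$

Use the first bound where $\vartheta_j=1$, and the second with Eq. (S18) elsewhere. Summing Eq. (S17) over blocks in a ground state, and using Eqs. (S6) and (S14), we obtain

$$
\langle W\rangle\ge(1-\epsilon)\sum_j\langle\hat V_j\rangle-[C\epsilon+o(1)]\,gN.\tag{S19}
$$

*Step 5: reduction to a classical field.* Let $\mathsf E$ denote the mean over the Husimi distribution of all modes $z_j$ in this ground state. This is a probability distribution, under which $\tilde\Phi$ is a random periodic field, and $\langle\hat V_j\rangle=\mathsf E\,\Lambda V(\Phi^{(j)})$.

The mean of a quadratic form is its normal-ordered expectation plus its trace. For $\|\tilde\Phi'\|^2$, $I[\tilde\Phi]$ and $\|\tilde\Phi\|^2$, the traces per block are $4/\Lambda^2$, $0$ and $4/3$. There are $N/(2\rho\Lambda)$ blocks, so by Eq. (S14) the total traces are $o(gN)$, $0$ and $o(N)$. Equations (S6) and (S16) now give

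$$
\mathsf E\|\tilde\Phi\|^2=N[1+O(\epsilon^2)+o(1)],\qquad\mathsf E\|\tilde\Phi'\|^2\le CgN,\tag{S20}
$$

$$
\langle K\rangle\ge\mathsf E\big(k\|\tilde\Phi'\|^2-2cI[\tilde\Phi]\big)-[C\epsilon+o(1)]\,gN.\tag{S21}
$$

The function $V$ is locally Lipschitz with gradient at most $Cg|\Phi|$. Replacing $\sum_j\Lambda V(\Phi^{(j)})$ by $\int V(\tilde\Phi)$ thus costs at most $Cg\Lambda\|\tilde\Phi\|\|\tilde\Phi'\|$, whose mean is at most $C\epsilon gN$. Dropping the factor $1-\epsilon$ in Eq. (S19) costs no more, since $V\le Cg|\Phi|^2$.

Finally, rescale $\tilde\Phi$ according to Eqs. (S11) and (S12). By Eq. (S20), we may replace $c^2/kg$ by $y$ and $\alpha_\phi$ by $\alpha$ with an error $o(1)$. Then

$$
\frac{\langle K+W\rangle}{gN}\ge\mathsf E\ \overline{y|D\Psi|^2+\min\{q,Mn/2\}-yn}-C\epsilon-o(1)\ge\tfrac12+w(y)-y-C\epsilon-o(1).
$$

The last step uses Eq. (S13) and $\mathsf E\,\bar n=1+O(\epsilon^2)+o(1)$. Letting $\epsilon\to0$ proves Eq. (S2).

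## S6. Large and small densities

*Proof of Eq. (11).* Suppose that it fails. Then there is a sequence of counterexamples with $g_0\to0$ and $c_0=g_0^{12}$, along which $E\delta^2/8\tilde g$ converges to some $y\in(0,y_1)$. If $U\rho\le g_0$ along a subsequence, Eqs. (5) and (6) give a contradiction. We may therefore assume $U\rho>g_0$, which implies $\rho\ge g_0^{-11/2}$.

Put $U'=g_0/\rho<U$. The parameters $(U',\rho,T)$ satisfy Eq. (3). The operator inequality $\sum_in_i(n_i-1)\ge N(\rho-1)$, Eq. (S2) and $w(y)=y$ give

$$
f_U-\tfrac12U(\rho-1)\ge f_{U'}-\tfrac12U'(\rho-1)\ge-E_\phi-o(g_0).
$$

For the opposite bound, use a product state. On each site, take an equal-amplitude superposition of $P=\lceil g_0^{-4}\rceil$ consecutive number states, and mix two such windows, shifted by one, so that the mean is $\rho$. The number variance is at most $P^2$, and $|\langle a_i\rangle|^2\ge\rho\,(1-2/P-P/\rho)$.

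Choose the phases of $\langle a_i\rangle$ from Eq. (S3) with $\Phi\propto(1,i)^T$. The hopping energy per site is then $-E_\phi|\langle a_i\rangle|^2$. By convexity in the density, this state bounds the canonical energy, so

$$
f_U-\tfrac12U(\rho-1)\le-E_\phi+E_\phi\Big(\frac2P+\frac P\rho\Big)+\frac{UP^2}{2\rho}=-E_\phi+o(g_0).
$$

Both bounds also hold at $(1\pm h)\delta$ for small $h$. As in Sec. S1, they imply $j_c/\delta\to-1/E$, which is a contradiction.

*The regime $U/\rho\to\infty$.* Near $\phi=\pi$, the bottom of the band is $\varepsilon_0=-E_\phi/s=-E-\beta E\delta^2/8+O(\delta^4)$. Place each particle in its own segment of $\lfloor1/2\rho\rfloor$ rungs, in a band-minimum wave with a sine envelope. The interaction vanishes, so $\varepsilon_0\le f\le\varepsilon_0+C\rho^2$ at $T=0$.

If $g\to0$ and $U/\rho\to\infty$, then $\rho^2=o(g)$ and $(f+E)/g\to-\beta y$. The argument of Sec. S1 gives Eq. (5) with $m\equiv0$.
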